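\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\iy}{\infty}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\tl}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\state}[1]{\medskip\noindent{\bf #1}.}

\begin{document}

\begin{center}{\bf On Szeg\H{o}'s Theorem and Widom's Conjecture\\ for Wiener-Hopf Operators with Band-Limited Kernels}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider convolution on $(0,R)$ by the inverse Fourier transform of a bounded complex function $f$ of compact support. When the symbol $1+f$ is locally sectorial we prove the first Szeg\H{o} limit theorem along a set of $R$ of density one, whatever the index of the symbol and with no smoothness assumption. An exceptional set is unavoidable. We deduce that along a set of density one the eigenvalues are distributed like the values of $f$, for instance whenever $f$ has bounded variation. For these operators this is the density form of Widom's conjecture on nonselfadjoint eigenvalue distributions.
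\end{abstract}

\sect{I. Introduction}

Let $f$ be a bounded complex-valued function on the real line with compact support, and put $\s=1+f$. The truncated Wiener-Hopf operator with symbol $\s$ is $W_R(\s)=I+K_R$, where
\[
(K_RX)(t)=\int_0^Rk(t-s)\,X(s)\,ds,\qquad k(t)=\frac1{2\pi}\int f(\xi)\,e^{-it\xi}\,d\xi ,
\]
acting on $L^2(0,R)$. Symbols of this kind come from counting problems in random matrix theory. If $x_j$ are the points of the sine process of density $1/2\pi$, then $\det W_R(\s)$ is the expected value of $\prod\s(x_j/R)$. At a hard edge one meets Wiener-Hopf + Hankel operators instead. Basor, Ehrhardt and Widom \cite{BEW} found the asymptotics there when $f$ is a constant times the characteristic function of an interval, as a step toward Szeg\H{o} theorems for general discontinuous symbols.

The most basic assertion of a Szeg\H{o} theorem is
\begin{equation}\label{szego}
\frac1R\,\log|\det W_R(\s)|\to\frac1{2\pi}\int\log|\s(\xi)|\,d\xi .
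\end{equation}
This is classical when $\s$ has index zero \cite{Ka,BS}. Much more is known when $\s$ is smooth apart from finitely many singularities of a prescribed form \cite{BW1,BW2,Koz}. The symbols in \cite{BEW} are even, which keeps the index from playing any role. With nonzero index the problem changes. For smooth symbols the determinant is then approximately the expected exponential times a small determinant of Fourier coefficients \cite{BoW2}, and one has to bound the latter from below. For rational symbols it is exponentially small and (\ref{szego}) is false.

The symbols $1-f/\la$ of nonzero index are the ones that govern the eigenvalues $\la$ of $K_R$. The eigenvalues are said to be canonically distributed if they are asymptotically distributed like the values of $f$. Landau \cite{La} proved a theorem of this kind for approximate eigenvalues of non-Hermitian kernels. True eigenvalues can behave quite differently, as rational symbols show \cite{BoW1}. Widom \cite{W1,W2} conjectured, in the setting of Toeplitz matrices, that the distribution is canonical unless the symbol continues analytically to one side of the circle; see also \cite{DIK}. He proved this for certain piecewise smooth symbols with a single singularity. Further piecewise smooth symbols are treated in \cite{Li}. Tilli \cite{Ti} proved it when the range has empty interior and does not separate the plane. The canonical law is also known to hold after the addition of a small random matrix \cite{BPZ,SV}.

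A nonzero function of compact support has no bounded analytic continuation to either side of the line. So the Wiener-Hopf form of the conjecture predicts the canonical law for every $f$ considered here. We shall prove this for almost all lengths $R$, in the sense of density, under a mild condition on the range of $f$. The range may have any number of loops and any winding numbers.

We say that a limit relation holds {\it in density} if it holds as $R\to\iy$ through a set $E$ with $|E\cap(0,N)|\sim N$. By the usual diagonal argument, one set $E$ serves for countably many such relations. A function is {\it locally sectorial} if every point has a neighborhood on which its essential range lies in a closed half-plane not containing $0$. A continuous $\s$ is locally sectorial when it has no zeros. A piecewise continuous one is so when the segments joining $\s(\xi-)$ to $\s(\xi+)$ avoid $0$.

\state{Theorem 1} {\it Let $f$ be bounded with compact support and let $\s=1+f$ be locally sectorial. Then, in density,
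\[
\frac1R\,\log\|W_R(\s)^{-1}\|\to0
\]
and {\rm(\ref{szego})} holds.}
\medskip

Let $\Sigma$ be the compact set of those $\la$ for which $f-\la$ is not locally sectorial. It contains $0$. For piecewise continuous $f$ it is the range of $f$ with the jumps filled in by segments. Denote by $\la_j(R)$ the eigenvalues of $K_R$, repeated according to algebraic multiplicity.

\state{Theorem 2} {\it For every bounded $f$ of compact support there is a set $E$ of density one such that the following hold as $R\to\iy$ in $E$.

{\rm(a)} Each compact set disjoint from $\Sigma$ contains only $o(R)$ eigenvalues of $K_R$.

{\rm(b)} Suppose that almost every point of $\Sigma$, with respect to area, lies on the boundary of a component of $\mathbb C\setminus\Sigma$. Then for every continuous $F$ vanishing near $0$,
\[
\frac1R\sum_jF(\la_j(R))\to\frac1{2\pi}\int F(f(\xi))\,d\xi .
\]}

The hypothesis of (b) is satisfied when $\Sigma$ has area zero. Thus it covers all $f$ of bounded variation and all piecewise H\"older $f$ with exponent greater than $1/2$. It is also satisfied when $\Sigma$ is any Jordan curve.

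We shall see that (\ref{szego}) fails along a sequence for the generic continuous symbol of winding number $-1$, so the words ``in density'' cannot be dropped from Theorem 1. We do not decide whether they are needed in Theorem 2. Nor do we treat Toeplitz matrices or functions $f$ of unbounded support: the proof depends on letting $R$ be a complex variable.

The plan is as follows. In Section II we remove the index by bordering $W_R(\s)$, and then express the effect of deleting one border by a function $\al(R)$. The estimates there are of the kind used in \cite{GF,RS}, and $\al$ is read off from a version of the Riemann-Hilbert matrix of \cite{IIKS}. Section III contains the main new step. We show that if $\al$ is exponentially small on a set of positive density, then a single vector is almost annihilated by all the truncations in a range of lengths proportional to $R$. In Section IV we rule this out by Beurling's argument that a function with a spectral gap cannot be exponentially small on long intervals (see \cite{Ko}). The passage from determinants to eigenvalues then uses subharmonic functions, following Widom \cite{W1}. Section V concerns the exceptional set.

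\sect{II. Formulas for bordered operators}

After a change of scale we may suppose that $f$ is supported in $[-1,1]$. In this section $\s$ is locally sectorial. We extend functions on $(0,R)$ by zero and write $\widehat X(\xi)=\int X(t)e^{it\xi}dt$. The kernel $k$ is entire, and on the real line all its derivatives are bounded and square integrable.

Let $W(\s)$ and $H(\s)$ be the Wiener-Hopf and Hankel operators on $L^2(0,\iy)$, let $P_R$ be the projection onto $L^2(0,R)$, and put
\[
\tl\s(\xi)=\s(-\xi),\qquad (JX)(t)=X(R-t)\quad(0<t<R).
\]
Then $JW_R(\s)J=W_R(\tl\s)$, and $W(\tl\s)$ is the transpose of $W(\s)$. By Coburn's lemma \cite{BS}, at least one of $W(\s)$ and $W(\tl\s)$ has trivial kernel. Theorem 1 is unchanged when $\s$ is replaced by $\tl\s$, so we assume from now on that
\[
\ker W(\tl\s)=\{0\}.
\]

A partition of unity gives a continuous function $\chi$, equal to $1$ outside a compact set, such that $\operatorname{Re}(\chi\s)$ is bounded below by a positive constant. The operators $W_R(\chi\s)$ therefore have uniformly bounded inverses. In the standard identity
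\[
W_R(\chi\s)=W_R(\chi)W_R(\s)+P_RH(\chi)H(\tl\s)P_R+JH(\tl\chi)H(\s)J
\]
the Hankel products are compact, since $\chi$ is continuous. Hence there are compact operators $L_1,L_2$ and a constant $C_1$, all independent of $R$, with
\begin{equation}\label{garding}
\|X\|\le C_1\big(\|W_R(\s)X\|+\|L_1X\|+\|L_2JX\|\big),\qquad X\in L^2(0,R).
\end{equation}
Approximating $L_1,L_2$ by operators of finite rank, we see that the number of singular values of $W_R(\s)$ below $1/(2C_1)$ is bounded independently of $R$. Applying (\ref{garding}) to $P_Rx$ and letting $R\to\iy$ gives $\|x\|\le C_1\|L_1x\|$ on $\ker W(\s)$. So this kernel has a finite dimension $\kappa$.

\state{Lemma 1} {\it Suppose that $X_R\in L^2(0,R)$ are unit vectors and $W_R(\s)X_R\to0$ along a sequence $R\to\iy$. Then a subsequence converges in norm to an element of $\ker W(\s)$.}
\medskip

To see this, pass to a subsequence along which $X_R$ and $JX_R$ have weak limits $x$ and $\tl x$. Then $W(\s)x=0$ and $W(\tl\s)\tl x=0$, so $\tl x=0$. With $Z_R=X_R-P_Rx$, both $Z_R$ and $JZ_R$ tend weakly to zero and $W_R(\s)Z_R\to0$. By (\ref{garding}), $Z_R\to0$.

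An element $x$ of $\ker W(\s)$ agrees on $(0,\iy)$ with the entire function $-k*x$, whose derivatives are square integrable on the line. If $x(0)=0$, integration by parts shows that $x'$ is again in the kernel. The orders of vanishing at $0$ of the nonzero elements of the kernel thus form an initial segment of the nonnegative integers. There are $\kappa$ of them, so
\begin{equation}\label{jet}
x\mapsto\big(x(0),\dots,x^{(\kappa-1)}(0)\big)\quad\text{maps }\ker W(\s)\text{ bijectively onto }\mathbb C^\kappa .
\end{equation}

For a pair $v=(X,\beta)$, with $X\in L^2(0,R)$ and $\beta=(\beta_0,\beta_1,\dots)$ a finite sequence, set
\[
p(\xi)=\widehat X(\xi)+e^{iR\xi}\sum_n\beta_n(-i\xi)^n,
\]
\[
G(t)=\frac1{2\pi}\int f(\xi)p(\xi)e^{-it\xi}d\xi=(k*X)(t)+\sum_n\beta_n\,k^{(n)}(t-R).
\]
For $0\le j\le\kappa$ we define the bordered operator $\A_j=\A_j(R)$ on $L^2(0,R)\oplus\mathbb C^j$ by
\[
\A_jv=\big(X+G|_{(0,R)}\,;\ G(0),\dots,G^{(j-1)}(0)\big).
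\]
It is the identity plus a compact operator, and its norm is bounded uniformly in $R$. Of course $\A_0=W_R(\s)$.

\state{Lemma 2} {\it For large $R$ the operators $\A_\kappa(R)$ are invertible, with uniformly bounded inverses.}
\medskip

Otherwise there are unit vectors $v=(X,\beta)$ with $\A_\kappa v\to0$ along a sequence $R\to\iy$. We may assume that $JX$ has a weak limit $\tl x$ and that $\beta\to\beta^\iy$. Applying $J$ to the first component of $\A_\kappa v$ gives
\[
W(\tl\s)\tl x+\sum_{n<\kappa}\beta^\iy_n\,k^{(n)}(-t)=0 .
\]
Multiply by any $x\in\ker W(\s)$ and integrate over $(0,\iy)$. The first term drops out and we obtain $\sum\beta_n^\iy x^{(n)}(0)=0$. So $\beta^\iy=0$ by (\ref{jet}). Therefore $\|X\|\to1$ and $W_R(\s)X\to0$. By Lemma 1 a subsequence of the $X$ converges to a nonzero $x\in\ker W(\s)$. The remaining components of $\A_\kappa v$ now give $x^{(n)}(0)=0$ for $n<\kappa$, which contradicts (\ref{jet}).

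If $\kappa=0$, Lemma 2 gives the first assertion of Theorem 1 with no exceptional set. This is the case for even symbols, for which $W_{2R}(\s)$ is equivalent to the direct sum of the truncated Wiener-Hopf $\pm$ Hankel operators of \cite{BEW}.

In general we shall delete the borders one at a time. Fix $1\le j\le\kappa$ and suppose that $\A_j(R)$ is invertible. Let $-\al(R)$ be the last diagonal entry of $\A_j^{-1}$. Since $\A_{j-1}$ is $\A_j$ with its last row and column deleted, the Schur complement formula gives
\begin{equation}\label{schur}
\|\A_{j-1}^{-1}\|\le\|\A_j^{-1}\|+\|\A_j^{-1}\|^2/|\al(R)|
\end{equation}
whenever $\al(R)\ne0$. So what we need is a lower bound for $|\al|$.

Suppose that a pair $v$ satisfies $X+G=0$ on $(0,R)$, and write
\[
\cC[g](\xi)=\frac1{2\pi i}\int_{-1}^1\frac{g(\eta)}{\xi-\eta}\,d\eta,\qquad w=-i\xi .
\]
Taking the Fourier transform of $X=-G|_{(0,R)}$, we find that $p=y+e^{-Rw}u$ for $|w|>1$, where
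\begin{equation}\label{yu}
\begin{aligned}
y&=\cC[fp]=-\sum_{n\ge0}G^{(n)}(0)\,w^{-n-1},\\
u&=\sum_n\beta_nw^n-\cC[fp\,e^{-iR\eta}]=\sum_n\beta_nw^n+\sum_{n\ge0}G^{(n)}(R)\,w^{-n-1}.
\end{aligned}
\end{equation}
We use two such pairs. The first is $v_1=\A_j^{-1}(0;0,\dots,0,-1)$, for which $\beta_{j-1}=\al$. The second, $v_2$, has coefficients $\beta_0,\dots,\beta_j$ with $\beta_j=1$ and satisfies $G^{(n)}(0)=0$ for $n<j$. It too is obtained by inverting $\A_j$, with a right side bounded uniformly in $R$. Define
\[
\Psi(w,R)=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}w^jy_1&w^{-j}u_1\\w^jy_2&w^{-j}u_2\end{pmatrix}.
\]
By (\ref{yu}), $\Psi$ is analytic for $|w|>1$, equals $I$ at infinity, and $b=\al/w+O(w^{-2})$. For real $R$ its entries satisfy
\begin{equation}\label{psibound}
|a|,\,|b|,\,|c|,\,|d|\le C\,\|\A_j(R)^{-1}\|\qquad(|w|\ge2),
\end{equation}
with $C$ independent of $R$. When $(0,R)$ is rescaled to $(0,1)$, the operator $\A_j(R)$ becomes an entire function of $R$. By the analytic Fredholm theorem, $\Psi$ and $\al$ extend meromorphically to all complex $R$, with poles in a discrete set independent of $w$.

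Both $p$ and $\cC[fp]-\cC[f]\,p$ are entire functions of $w$. This says that
\[
\Psi(w,R)\,\diag\big(w^{-j},\,w^je^{-Rw}\big)
\begin{pmatrix}1-\cC[f]&1\\-\cC[f]&1\end{pmatrix}
\]
is entire in $w$. The last factor has determinant $1$. So $\det\Psi$ is entire, and by Liouville's theorem $\det\Psi=1$. Taking the quotient of the displayed matrices for two values of $R$, we conclude that
\begin{equation}\label{entire}
\Psi(w,R_0+\ze)\,\diag\big(1,\,e^{-\ze w}\big)\,\Psi(w,R_0)^{-1}\quad\text{is entire in }w .
\end{equation}
This persists for complex $R_0$ and $\ze$ by analytic continuation.

Differentiate (\ref{entire}) at $\ze=0$. With $e_{22}=\diag(0,1)$, we find that $(\partial_R\Psi-w\Psi e_{22})\Psi^{-1}$ is entire. Its expansion at infinity shows that it is a polynomial whose first row is $(0,-\al)$. Hence
\begin{equation}\label{ode}
\partial_Rb-w\,b=-\al\,d .
\end{equation}

\sect{III. Continuation to complex lengths}

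We shall need the following fact. There is an absolute constant $C_0\ge1$ such that, if $h$ is analytic and $|h|\le1$ in $|\ze|<4\ell$, then
\begin{equation}\label{harnack}
\int_0^\ell\log\frac1{|h(t)|}\,dt\le C_0\,\ell\,\log\frac1{|h(\ze)|}\qquad(|\ze|\le\ell).
\end{equation}
Indeed, $\log(1/|h|)$ is a nonnegative harmonic function plus a sum of Green functions of the disc. Harnack's inequality takes care of the harmonic part and of the Green functions with pole in $|\ze|\ge2\ell$. Each of the others is bounded below by an absolute constant on $|\ze|\le\ell$ and has bounded mean on $(0,\ell)$.

The difficulty in applying (\ref{harnack}) to $\al$ is that $\al$ may have poles close to the real axis. We shall alternate between two observations. If $b$ is small for large $w$, then $\al$ has no poles in a certain disc. If $\al$ is small in that disc, then $b$ is small for smaller $w$, and the disc can be doubled. The hypothesis on $\al$ is used anew at every step, so that nothing is lost however many steps there are.

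We write $\log^-x=\max(0,-\log x)$, use a subscript $0$ for the entries of $\Psi(w,R_0)$, and put $r_0=30000$.

\state{Lemma 3} {\it Let $m\ge3$. Suppose that $\A_j(R_0)$ is invertible, that the entries of $\Psi(w,R_0)$ are at most $e^m$ in modulus for $|w|\ge2$, and that
\begin{equation}\label{hyp}
\int_0^\ell\log^-|\al(R_0+t)|\,dt\ge32\,C_0\,m\,\ell\qquad\text{for all }0<\ell\le m .
\end{equation}
Then $|b_0(w)|\le e^{-13m}$ for $|w|\ge r_0$.}
\medskip

Denote by $\mathcal H(\rho)$ the assertion that $|b_0|\le e^{-13m}$ for $|w|\ge\rho$. By the maximum principle it suffices to check it on $|w|=\rho$. Since $b_0(\iy)=0$, the Schwarz lemma gives $|b_0(w)|\le2e^m/|w|$, and so $\mathcal H(e^{15m})$ holds. We shall show that
\begin{equation}\label{step}
\mathcal H(120r)\ \Longrightarrow\ \mathcal H(60r)\qquad\text{whenever}\quad 240\le r\le e^{15m}/120 .
\end{equation}
Repeated halving then brings the radius below $120\cdot240<r_0$, which proves the lemma.

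Assume $\mathcal H(120r)$. The three circles theorem for the radii $2$ and $120r$ gives $|b_0|\le e^{-6m}$ on $|w|=\sqrt{240r}$. Since $r\ge240$, the same bound holds on $|w|=r$. From $a_0d_0=1+b_0c_0$ we then get
\[
|a_0|^{-1}\le2e^m,\qquad|d_0|^{-1}\le2e^m\qquad(|w|=r).
\]

Put $\ell=m/(4r)$. Take any $\ze$ with $|\ze|\le4\ell$ for which $R_0+\ze$ is outside the discrete set of poles, and let $(P,Q)$ be either row of $\Psi(w,R_0+\ze)$. By (\ref{entire}) the functions
\[
Pd_0-Qc_0e^{-\ze w},\qquad Qa_0-Pb_0e^{\ze w}
\]
are entire. If $\Pi$ denotes the projection onto the negative powers of $w$ on $|w|=r$, it follows that
\[
Pd_0=P(\iy)+\Pi\big(Qc_0e^{-\ze w}\big),\qquad Qa_0=Q(\iy)+\Pi\big(Pb_0e^{\ze w}\big).
\]
On this circle $|e^{\pm\ze w}|\le e^m$, and $P(\iy),\,Q(\iy)$ are $0$ or $1$. In the $L^2$ norm for normalized arc length we therefore have
\[
\|P\|\le2e^m\big(1+e^{2m}\|Q\|\big),\qquad\|Q\|\le2e^m\big(1+e^{-5m}\|P\|\big).
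\]
Substituting the first inequality into the second gives
\[
\|Q\|\le2e^m+4e^{-3m}+4e^{-m}\|Q\|,
\]
and so $\|Q\|\le3e^m$. We apply this to $Q=b$ and $Q=d$ and use their Laurent series. The result is
\[
|\al(R_0+\ze)|\le3re^m\le e^{16m},
\]
\[
|b(w,R_0+\ze)|\le4e^m,\qquad |d(w,R_0+\ze)|\le4e^m\qquad(|w|\ge2r).
\]
These functions are meromorphic in $\ze$. Being bounded, they are analytic in $|\ze|<4\ell$.

Now we may apply (\ref{harnack}) to $h(\ze)=e^{-16m}\al(R_0+\ze)$. On $(0,\ell)$ we have $\log(1/|h|)\ge\log^-|\al|$, so (\ref{hyp}) yields
\[
|\al(R_0+\ze)|\le e^{-16m}\qquad(|\ze|\le\ell).
\]
Finally, integration of (\ref{ode}) gives
\[
b_0(w)=e^{-\ze w}\,b(w,R_0+\ze)+\int_0^\ze e^{-sw}\,\al(R_0+s)\,d(w,R_0+s)\,ds .
\]
Given $w$ with $|w|=60r$, take $\ze=\ell\,\overline w/|w|$ and integrate along the segment. Then $\ze w=15m$, and $|e^{-sw}|\le1$ on the segment. Hence
\[
|b_0(w)|\le4e^{-14m}+4\ell\,e^{-15m}\le e^{-13m}.
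\]
This is (\ref{step}), and the lemma is proved.

\sect{IV. Asymptotics}

We show by downward induction on $j$ that
\begin{equation}\label{induct}
R^{-1}\log^+\|\A_j(R)^{-1}\|\to0\qquad\text{in density}.
\end{equation}
For $j=\kappa$ this follows from Lemma 2. Suppose that it holds for some $j\ge1$. In view of (\ref{schur}), it will hold for $j-1$ if $R^{-1}\log^-|\al(R)|\to0$ in density.

Suppose the latter is false. Then there are $\delta,\ep\in(0,1)$ and a sequence $N\to\iy$ such that $|\al|\le e^{-\delta N}$ on a subset of $[N,2N]$ of measure at least $4\ep N$. Put
\[
\gamma=\frac{\ep\delta}{32\,C_0},\qquad m=\gamma N .
\]
By (\ref{induct}), the closed set
\[
S=\big\{R\in[N,2N]:\ \|\A_j(R)^{-1}\|\le e^{m/2},\ \ |\al(R)|\le e^{-\delta N}\big\}
\]
has measure at least $3\ep N$ when $N$ is large.

We choose $R_0$ as in Riesz's rising sun lemma. The function
\[
t\mapsto|S\cap[N,t]|-\ep(t-N)
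\]
vanishes at $N$ and is positive on $[2N,3N]$. So its minimum over $[N,3N]$ is attained at a point $R_0<2N$, and
\[
|S\cap[R_0,R_0+\ell]|\ge\ep\ell\qquad(0<\ell\le N).
\]
This gives (\ref{hyp}). It also shows that $R_0\in S$, because $S$ is closed. By (\ref{psibound}), the remaining hypothesis of Lemma 3 is satisfied for large $N$.

Let $v_1=(X,\beta)$, $G$ and $u_1=w^jb_0$ refer to the length $R_0$. By Lemma 3, $u_1=O(e^{-13m})$ on $|w|=r_0$. From (\ref{yu}) we read off that $\beta=O(e^{-13m})$ and that
\[
G(R_0+\ze)=\frac1{2\pi i}\oint_{|w|=r_0}u_1(w)\,e^{\ze w}\,dw=O(e^{-12m})\qquad(0\le\ze\le m/r_0).
\]
The operators $\A_j$ are uniformly bounded and $\|\A_jv_1\|=1$, so $\|X\|$ is bounded away from zero. Put $X_N=X/\|X\|$ and $F_N=k*X_N$. Since $X+G=0$ on $(0,R_0)$, and $G-k*X$ is $O(e^{-13m})$ both uniformly and in $L^2$ on the real line, we have $W_{R_0}(\s)X_N\to0$. For large $N$ we also have
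\begin{equation}\label{gap}
|F_N(t)|\le e^{-\gamma N}\qquad(R_0\le t\le R_0+\gamma N/r_0).
\end{equation}
By Lemma 1 we may assume that $X_N\to x\ne0$ in $L^2(0,\iy)$. Then $F_N\to F=k*x$ at every point of the complex plane.

Let $\tau$ be the largest point of the essential support of $f$. (Note that $f\ne0$, since $\kappa\ge1$.) The formula
\[
F_N(t)=\frac1{2\pi}\int f(\xi)\,\widehat X_N(\xi)\,e^{-it\xi}\,d\xi
\]
shows that $e^{i\tau t}F_N(t)$ is bounded in the upper half-plane by a constant $M\ge1$ independent of $N$. The interval in (\ref{gap}) lies in $[N,3N]$. So for real $s$ and $\eta>0$, Poisson's inequality gives
\[
\log\frac{e^{-\tau\eta}\,|F_N(s+i\eta)|}{M}\le-\frac\eta\pi\cdot\frac{\gamma^2N^2/r_0}{(3N+|s|)^2+\eta^2}.
\]
Letting $N\to\iy$ we obtain
\[
|F(s+i\eta)|\le M\,e^{(\tau-\gamma')\eta},\qquad\gamma'=\frac{\gamma^2}{9\pi r_0}>0 .
\]
By the Paley-Wiener theorem, $\widehat F=f\,\widehat x$ vanishes almost everywhere on $(\tau-\gamma',\iy)$. But $\widehat x$ is a nonzero function of Hardy class, and so it is nonzero almost everywhere. Thus $f$ vanishes on $(\tau-\gamma',\iy)$, contrary to the definition of $\tau$.

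This proves (\ref{induct}) for all $j$. Since the norms $\|W_R(\s)\|$ are bounded, the case $j=0$ is the first assertion of Theorem 1.

\medskip
We turn to the determinants. For the moment $f$ is any bounded function of compact support. The operator $K_R$ is a product of two Hilbert-Schmidt operators, each with squared norm $R\|f\|_1/2\pi$. So $K_R$ and $S_R=W_R(\s)^*W_R(\s)-I$ have trace norm $O(R)$. Convolution by $k$, as an operator from $L^2(0,R)$ to $L^2$ of the complement, has squared Hilbert-Schmidt norm
\[
\int\min(|t|,R)\,|k(t)|^2\,dt=o(R).
\]
The same is true for any bounded compactly supported function in place of $f$. Multiplying out, we obtain the familiar relation
\[
\frac1R\,\tr\phi(S_R)\to\frac1{2\pi}\int\phi\big(|\s|^2-1\big)\,d\xi
\]
for polynomials $\phi$ with $\phi(0)=0$. The trace norm bound extends it to all $\phi$ for which $\phi(x)/x$ is continuous.

Take $\phi(x)=\log\max(1+x,\ep)$ with $0<\ep<1$. Since $2\log|\det W_R(\s)|\le\tr\phi(S_R)$, letting $R\to\iy$ and then $\ep\to0$ gives
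\begin{equation}\label{upper}
\limsup_{R\to\iy}\frac1R\,\log|\det W_R(\s)|\le\frac1{2\pi}\int\log|\s|\,d\xi .
\end{equation}
If $\s$ is locally sectorial, choose $\ep$ smaller than both $\operatorname{ess\,inf}|\s|^2$ and $(2C_1)^{-2}$. By the remark following (\ref{garding}), only a bounded number of eigenvalues of $I+S_R$ are less than $\ep$. Therefore
\[
2\log|\det W_R(\s)|=\tr\phi(S_R)+O\big(1+\log^+\|W_R(\s)^{-1}\|\big).
\]
It follows that (\ref{szego}) holds in density, and Theorem 1 is proved.

\medskip
For Theorem 2 consider the subharmonic functions
\[
U_R(z)=\frac1R\,\log|\det(I-zK_R)|,\qquad U(z)=\frac1{2\pi}\int\log|1-zf(\xi)|\,d\xi .
\]
Let $\Omega$ be the open set of those $z$ for which $1-zf$ is locally sectorial. It consists of $0$ and the reciprocals of the points outside $\Sigma$, and $U$ is harmonic on it. Choose a point $z_n$ in each component of $\Omega$. By Theorem 1 there is a set $E$ of density one along which $U_R(z_n)\to U(z_n)$ for every $n$.

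We have $U_R(z)\le C|z|$ and $U_R(0)=0$. So every sequence tending to infinity in $E$ has a subsequence along which $U_R$ converges in $L^1_{\rm loc}$ to a subharmonic function $V$. Moreover $\limsup U_R\le V$ everywhere, with equality almost everywhere \cite[Th.~4.1.9]{Ho}. By (\ref{upper}), $V\le U$ almost everywhere, and hence everywhere. On the other hand $V(z_n)\ge U(z_n)$. The maximum principle gives $V=U$ on $\Omega$.

The Laplacian of $U_R$ is $(2\pi/R)\sum\delta_{1/\la_j(R)}$, the sum being over the nonzero eigenvalues. These measures therefore tend to zero on compact subsets of $\Omega$, which is (a).

A connected open set is non-thin at each of its boundary points \cite[Th.~3.8.3]{Ra}. That is, the value of a subharmonic function at such a point is its upper limit from within the set. So $V=U$ also on the boundary of every component of $\Omega$. Under the hypothesis of (b) we then have $V=U$ almost everywhere. Consequently $U_R\to U$ in $L^1_{\rm loc}$ along $E$. The Laplacian of $U$ is the image under $1/f$ of Lebesgue measure on $\{f\ne0\}$, and so (b) follows by taking Laplacians.

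\sect{V. The exceptional set}

Consider the continuous functions $f$ supported in $[-1,1]$ for which $\s$ has no zeros and has winding number $-1$, so that $\kappa=1$. They form an open set $\mathcal U$ in the uniform norm. We show that for all $f$ in a dense $G_\delta$ subset of $\mathcal U$,
\[
\liminf_{R\to\iy}\frac1R\,\log|\det W_R(\s)|=-\iy .
\]

Fix $f\in\mathcal U$ and let $x$ be the element of $\ker W(\s)$ with $x(0)=1$. Choose a continuous $g$ supported in $[-1,1]$ with $\int g\,\widehat x^{\,2}\,d\xi\ne0$, and replace $f$ by $f+\theta\,e^{iR\xi}g$. This changes $\A_1(R)$ by an operator of norm $O(|\theta|)$, uniformly in $R$. By Lemma 2, for large $R$ the functions $\theta\mapsto\al(R;\theta)$ are analytic and uniformly bounded in a fixed disc about $0$.

At $\theta=0$ the vectors $v_1=(X,\al)$ are bounded. The argument of Lemma 2 shows that $\al\to0$, and then that $X\to x$. Hence $p_1\to\widehat x$ in $L^2(-1,1)$.

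To find the derivative in $\theta$ we use the bilinear form
\[
[(X,\beta),(X',\beta')]=\int_0^RX(s)X'(R-s)\,ds+\beta\beta' .
\]
The operator $\A_1$ is symmetric for this form, since
\[
[\A_1v,v']=\int_0^RX(s)X'(R-s)\,ds+\frac1{2\pi}\int f\,p\,p'\,e^{-iR\xi}\,d\xi ,
\]
where $p'$ is the function associated with $v'$. Differentiating $\A_1v_1=(0;-1)$ then gives
\[
\partial_\theta\al(R;0)=[(\partial_\theta\A_1)v_1,v_1]=\frac1{2\pi}\int g\,p_1^2\,d\xi\ \to\ \frac1{2\pi}\int g\,\widehat x^{\,2}\,d\xi\ne0 .
\]
By the theorems of Montel and Hurwitz, $\al(R;\theta_R)=0$ for some $\theta_R\to0$. For the corresponding symbol, the first component of $v_1$ is a null vector of $W_R$, and the determinant vanishes.

So for each $n$ the open set of those $f\in\mathcal U$ with $|\det W_R(\s)|<e^{-R^2}$ for some $R>n$ is dense in $\mathcal U$. The assertion follows from Baire's theorem.

\end{document}
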